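\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\s}[1]{{\mathbb S}^{#1}}
\newcommand{\gro}{{\rm G}(2,\Oc)}
\newcommand{\mcj}{\mathcal J}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Cayley Cones over Minimal Surfaces in $\s{6}$:\\
A Short Construction of Immersed Twistor Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
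Fox proved that a branched cover of a compact minimal surface in $\s{6}$
has immersed pseudoholomorphic lifts to the Grassmannian $\gro$, and also
lifts of arbitrarily negative degree. We give a short proof, without
moving frames, in which a single interpolation produces lifts with both
properties. The same calculation yields his theorem on non-conical
$2$-ruled Cayley $4$-folds, for every lift of genus $g$ and degree at
most $-3g$.
\end{abstract}

\tableofcontents

\section{Introduction}
A pseudoholomorphic curve in the Grassmannian $\gro$ of oriented
$2$-planes sweeps out a Cayley cone in the octonions $\Oc$, and projects
to a minimal surface under the twistor fibration $\mcj:\gro\to\s{6}$.
The main theorem of Fox \cite[Theorem 9.1]{fox} goes in the other
direction. Given any branched cover of a compact minimal surface, it
provides pseudoholomorphic lifts of arbitrarily negative degree, and lifts
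that are immersed. This gives nondegenerate $2$-ruled Cayley cones over
every compact Riemann surface. We reprove the result as
Theorem~\ref{thm:main}.

We keep Fox's idea of finding the lifts as line subbundles of a holomorphic
bundle $W$ of rank two, and replace both halves of its execution. In
\cite{fox}, $W$ and its relation to lifts come from the structure
equations of $\Spin(7)$, a splitting of the spinor bundle of $\s{6}$, and
successive adaptations of a coframe. Here $W$ is the subbundle on which one
explicit Cauchy--Riemann operator is complex linear, and the product rule
does the rest. In \cite{fox}, negative degree is then obtained from global
generation and a general position theorem, and immersion from a separate
perturbation of the second fundamental form of the subbundle. Here both
follow by prescribing finitely many Taylor coefficients, which needs only
the finite dimensionality of the cokernel of $\db$. In particular we obtain
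the two properties for the same lift, as suggested in
\cite[Remark 10.3]{fox}. We know of no earlier proof other than Fox's;
the account of ruled cones in \cite[\S6]{lotay7} follows his.

The whole proof consists of Lemma~\ref{lem:W} and
Section~\ref{sec:immersed}. Section~\ref{sec:nonconical} recovers Fox's
second result \cite[Theorem 10.2]{fox}, on non-conical deformations, with
an explicit bound on the degree. The appendices compare conventions and
state the textbook facts that we use. No result of \cite{fox} is assumed.

\section{The fibration $\gro\to\s{6}$ and its lifts}\label{sec:setup}
Let $V\cong\R^7$ act on $\Oc\cong\R^8$ by Clifford multiplication. Thus
the elements of $V$ are skew endomorphisms of $\Oc$ satisfying
\begin{equation}\label{eq:cliff}
vw+wv=-2\ip{v}{w}.
\end{equation}
All products below are compositions of endomorphisms, so they are
associative. Each point of the unit sphere $\s{6}\subset V$ is an
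orthogonal complex structure on $\Oc$. For a unit vector $e\in\Oc$, the map
$v\mapsto ve$ is an isometry from $V$ onto $e^\perp$. An oriented
$2$-plane $E$, with positive orthonormal basis $e_1,e_2$, is therefore a
positively oriented complex line for exactly one $P\in\s{6}$, the one with
$Pe_1=e_2$. The twistor fibration is $\mcj(E)=P$.

The Cayley form satisfies $\Phi(e_1,e_2,X,Y)=\ip{PX}{Y}$ for
$X,Y\perp E$. Consequently
\begin{equation}\label{eq:cayley}
\text{a $4$-plane containing $E$ is Cayley}
\iff\text{it is $\mcj(E)$-invariant.}
\end{equation}

\begin{defn}
The almost complex structure $J$ on $T_E\gro=\Hom_\R(E,\Oc/E)$ is
composition with $\mcj(E)$ acting on $\Oc/E$. A smooth map $\gamma$ from
a Riemann surface $\Sigma$ to $\gro$ is \emph{pseudoholomorphic} if
$\gamma_x+J\gamma_y=0$ in each holomorphic coordinate $z=x+iy$. For compact
$\Sigma$, its \emph{degree} is the degree of the pullback of the
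tautological complex line bundle.
\end{defn}

Appendix~\ref{app:conv} checks that these are the structures used in
\cite{fox}. Our surfaces are always connected.

Let $\phi:\Sigma\to\s{6}$ be smooth. Make $\Sigma\times\Oc$ into a
complex vector bundle by letting $i$ act as $\phi$. A lift $\gamma$ of
$\phi$ is then just a complex line subbundle $L$, and
$\deg\gamma=\deg L$. For $X:\Sigma\to\Oc$ put
\[
DX=X_x+\phi X_y,
\]
so that $\frac12DX\,d\bar z$ is the $(0,1)$-part of $dX$. The derivative
$\gamma_x$ sends a local section $X$ of $L$ to $X_x$ modulo $L$. Hence
$\gamma_x+J\gamma_y$ sends $X$ to $DX$ modulo $L$, and
\begin{equation}\label{eq:crit}
\gamma\text{ is pseudoholomorphic}
\iff D\text{ maps sections of $L$ to sections of $L$.}
\end{equation}
The right side is a restatement of Lotay's equations for $2$-ruled Cayley
cones \cite[Theorem 4.2]{lotay2}.

\section{The holomorphic bundle of a minimal surface}\label{sec:W}
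Set $A=\phi_x+\phi\phi_y$. Since $\phi_x,\phi_y\perp\phi$, the
endomorphism $A$ anticommutes with $\phi$. It measures the failure of $D$
to be complex linear: $D(\phi X)=\phi DX+AX$, and so for any complex
function $h$
\begin{equation}\label{eq:leibniz}
D(hX)=h\,DX+2h_{\bar z}X+(\Im h)AX.
\end{equation}
Let $H=\phi_{xx}+\phi_{yy}+(|\phi_x|^2+|\phi_y|^2)\phi$, which vanishes
exactly when $\phi$ is harmonic. By \eqref{eq:cliff},
\[
A_x-\phi A_y=\phi_{xx}+\phi_{yy}+|\phi_y|^2\phi+\phi_x\phi_y
=H+\phi\phi_xA.
\]
The product rule and $\phi A=-A\phi$ now give
\begin{equation}\label{eq:key}
(\partial_x-\phi\,\partial_y)(AX)=A\,DX+\phi\phi_xAX+HX.
\end{equation}
Splitting $D$ into linear and antilinear parts is a device borrowed from
quaternionic holomorphic geometry \cite{flpp}, where the antilinear part
is called the Hopf field. Its Clifford algebra version and the connection
with harmonic maps appear in \cite{moriya}.

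By a \emph{branched minimal immersion} we mean a nonconstant, weakly
conformal, harmonic map. Its branch points are isolated and its oriented
tangent plane extends smoothly across them. This is evident for a branched
cover of a minimal immersion; for the general case see
Appendix~\ref{app:bundles}.

\begin{lem}\label{lem:W}
Let $\phi:\Sigma\to\s{6}$ be a branched minimal immersion. There is a
complex subbundle $W\subset\Sigma\times\Oc$ of rank two, equal to $\ker A$
away from the branch points, on which $\db X=\frac12DX\,d\bar z$ is a
holomorphic structure. Every holomorphic line subbundle of $W$ is a
pseudoholomorphic lift of $\phi$.
\end{lem}

\begin{proof}
Let $t_1,t_2$ be a positive orthonormal basis of the tangent plane and put
$\tau=\phi t_1t_2$, which does not depend on the basis. By
\eqref{eq:cliff}, $\tau^2=1$, $\tau$ commutes with $\phi,t_1,t_2$, and
$\tau$ anticommutes with each unit vector orthogonal to all three. Its two
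eigenspaces are therefore complex and of equal dimension. Define
$W=\ker(1+\tau)$. Away from the branch points, choose the basis so that
$\phi_x=\lambda t_1$ and $\phi_y=\lambda t_2$ with $\lambda>0$. Then
$A=\lambda t_1(1+\tau)$, so $W=\ker A$ there.

If $X$ is a local section of $W$, then $AX=0$, and \eqref{eq:key} reads
$A\,DX=0$. Thus $DX$ lies in $W$ away from the branch points, and by
continuity everywhere. On $W$, equation \eqref{eq:leibniz} is the Leibniz
rule for $\db$, so $\db$ is a holomorphic structure. The last assertion
follows from \eqref{eq:crit}.
\end{proof}

The existence of some pseudoholomorphic lift goes back to Rawnsley
\cite{rawnsley}. The bundle $W$ plays the part of $\mathcal W_+$ in
\cite[\S7]{fox}.

\section{Immersed lifts of large negative degree}\label{sec:immersed}
The following statement contains both parts of \cite[Theorem 9.1]{fox}.

\begin{thm}\label{thm:main}
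Let $\Sigma$ be a compact Riemann surface and $\phi:\Sigma\to\s{6}$ a
branched minimal immersion, for instance $\phi=\phi'\circ\psi$ with
$\phi':\Sigma'\to\s{6}$ a minimal immersion and $\psi:\Sigma\to\Sigma'$
a branched cover. For every integer $N$ there is a pseudoholomorphic curve
$\gamma:\Sigma\to\gro$ with $\mcj\circ\gamma=\phi$ such that
\begin{itemize}
\item $\gamma$ is an immersion, and
\item $\deg\gamma\le-N$.
\end{itemize}
\end{thm}

\begin{rem}
As Fox observed, one may take for $\phi'$ a minimal $2$-sphere and for
$\psi$ a nonconstant meromorphic function, so every compact $\Sigma$
occurs. The link of the resulting Cayley cone is parametrized by a circle
bundle over $\Sigma$ with Euler number $\deg\gamma$.
\end{rem}

We need one lemma, which says that a line subbundle can be prescribed to
any order at finitely many points. Its proof adapts the classical
construction of meromorphic sections \cite[\S\S14, 29]{forster}. Near a
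given point, $z$ denotes a coordinate centered there, and $O(z^m)$ denotes
$z^m$ times a holomorphic section.

\begin{lem}\label{lem:interp}
Let $W$ be a holomorphic vector bundle on a compact Riemann surface
$\Sigma$, let $S\subset\Sigma$ be finite and nonempty, and let $m\ge1$.
For each $p\in S$ let $a_p$ be a holomorphic section near $p$ with
$a_p(p)\ne0$. Then some holomorphic line subbundle $L\subset W$ is spanned
near each $p\in S$ by a section $a_p+O(z^m)$.
\end{lem}

\begin{proof}
Fix $p\in S$ and a cutoff function $\chi$, equal to $1$ near $p$ and
supported where $z$ and $a_p$ are defined. The forms $z^{-k}a_p\,\db\chi$,
for $k\ge m$, are smooth on $\Sigma$. Since $\db$ has finite dimensional
cokernel, there is a nonzero finite linear combination $h_p$ of these
powers $z^{-k}$ such that $h_pa_p\,\db\chi=\db u_p$ for a smooth section
$u_p$. The section $f_p=\chi h_pa_p-u_p$ is holomorphic away from $p$, and
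$f_p-h_pa_p$ is holomorphic near $p$.

The meromorphic section $f=\sum_{p\in S}f_p$ therefore satisfies
$f/h_p=a_p+O(z^m)$ near each $p\in S$. Let $L$ be the line subbundle that
$f$ spans once its zeros and poles are divided out locally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be the bundle of Lemma~\ref{lem:W}, and fix any holomorphic line
subbundle $L_0\subset W$; Lemma~\ref{lem:interp} provides one. Let $B$ be
the finite set of branch points, and choose $q\notin B$ and $n\ge1$. We
prescribe sections at the points of $S=B\cup\{q\}$.
\begin{itemize}
\item Near $p\in B$ take a holomorphic frame $a,b$ of $W$. The maps $a$
and $a+zb$ into $\Oc$ agree at $p$, while their $x$-derivatives there
differ by $b(p)\notin\C a(p)$. So at least one of them has $x$-derivative
at $p$ outside $\C a(p)$. Call it $a_p$.
\item Near $q$ take a holomorphic frame $a,b$ with $a$ spanning $L_0$,
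and put $a_q=a+z^nb$.
\end{itemize}
Lemma~\ref{lem:interp} with $m=n+1\ge2$ gives a holomorphic line subbundle
$L\subset W$, and hence a pseudoholomorphic lift $\gamma$ of $\phi$.

Away from $B$, $\gamma$ is an immersion because $\mcj\circ\gamma$ is. At
$p\in B$, $L$ has a section with the same value and first derivatives as
$a_p$. Hence $\gamma_x(p)\ne0$, and since $\gamma_y=J\gamma_x$, $\gamma$
is an immersion at $p$ as well.

The holomorphic map of line bundles $L\to W/L_0$ vanishes to order exactly
$n$ at $q$. Hence $\deg\gamma=\deg L\le\deg(W/L_0)-n$, which is at most
$-N$ for large $n$.
\end{proof}

\begin{rem}
On a noncompact surface there is no degree, but immersed lifts still
exist. By Cartan's Theorem B, a global holomorphic section of $W$ can be
given the $1$-jets of the $a_p$ on the closed discrete set $S$, and we take
for $L$ the line subbundle that it spans.
\end{rem}

\section{Non-conical $2$-ruled Cayley $4$-folds}\label{sec:nonconical}
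Fox's second theorem concerns all pseudoholomorphic lifts, so we first
show that Lemma~\ref{lem:W} misses none of them. In the next lemma the
minimality of $\phi$ is due to Salamon \cite{salamon} and the rest to Fox
\cite[\S7]{fox}.

\begin{lem}\label{lem:converse}
If $\gamma:\Sigma\to\gro$ is pseudoholomorphic and $\phi=\mcj\circ\gamma$
is not constant, then $\phi$ is a branched minimal immersion and the line
bundle $L$ of $\gamma$ is a holomorphic subbundle of $W$.
\end{lem}

\begin{proof}
Let $X$ be a local section of $L$. By \eqref{eq:crit},
$AX=D(\phi X)-\phi DX$ lies in $L$. It is also orthogonal to $X$ and
$\phi X$, because $A$ and $\phi A$ are skew. Hence $A$ vanishes on $L$. For
$|X|=1$, the equation $\phi_xX=-\phi\phi_yX$ shows that $\phi_x$ and
$\phi_y$ are orthogonal and of equal length. Equation \eqref{eq:key}
reduces to $HX=0$, so $H=0$. Finally $L\subset W$ away from the branch
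points, hence everywhere, and $L$ is holomorphic by \eqref{eq:crit}.
\end{proof}

A $2$-ruled $4$-fold whose \emph{asymptotic cone} is defined by $\gamma$ is
a family of affine planes $s(\sigma)+L_\sigma$, called rulings, where
$s:\Sigma\to\Oc$ is smooth. In terms of a local unit section $e$ of $L$ it
is parametrized by
\[
F(\sigma,r_1,r_2)=s+r_1e+r_2\phi e .
\]
Singular points are allowed, as in \cite{fox,lotay2}: the $4$-fold is
\emph{Cayley} if, on a dense open set, $F$ is an immersion with Cayley
tangent planes. It is \emph{non-conical} if its rulings have no common
point. This excludes the cone $s=0$ and all its translates.

\begin{thm}\label{thm:nonconical}
Let $\Sigma$ be compact of genus $g$, and let $\gamma:\Sigma\to\gro$ be a
pseudoholomorphic curve with $\mcj\circ\gamma$ nonconstant. If
$\deg\gamma\le-3g$, then $\gamma$ defines the asymptotic cone of a
non-conical $2$-ruled Cayley $4$-fold.
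\end{thm}

Like Fox, we move the rulings by a holomorphic section of a complementary
line bundle. Related constructions are in \cite{lotay2,kl}.

\begin{proof}
Let $T$ be the bundle of oriented tangent planes of $\phi$. Its degree is
$2-2g$ plus the total branching order. For $t\in T$ and $X\in L$, the
vector $tX$ lies in $W$, is orthogonal to $L$, and has length $|t||X|$. It
is antilinear in $X$, because $t\phi=-\phi t$. It is complex linear in $t$,
because $\tau X=-X$ gives $t_2X=\phi t_1X$. Thus
$W/L\cong T\otimes\overline L$ as smooth complex line bundles, and
$\deg(W/L)\ge g+2$. By Riemann--Roch, $H^0(W/L)$ has real dimension at
least $6$.

Represent an element of $H^0(W/L)$ by a smooth section $s$ of $W$, so that
$Ds\in L$. Then $F_x+\phi F_y\in L$, so the image of $dF$ is the complex
subspace $L+\C F_x$. By \eqref{eq:cayley} this is a Cayley $4$-plane
wherever $F_x\notin L$. Away from the branch points,
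$(\phi e)_x-\phi e_x=\phi_xe\notin L$, so $F_x$ modulo $L$ is a nonconstant
affine function of $(r_1,r_2)$. Hence $F_x\notin L$ on a dense open set,
and the $4$-fold is Cayley.

If the rulings have a common point $c$, then $s\equiv c$ modulo $L$, and
$c$ lies in the real vector space $\bigcap_\sigma W_\sigma$, of dimension
at most $4$. Since $6>4$, some element of $H^0(W/L)$ is not of this form.
\end{proof}

The last two remarks concern a stricter meaning of ``non-conical''. They
are not used above.

\begin{rem}
Unless $\phi(\Sigma)$ is a great $2$-sphere, the image $M$ of the $4$-fold
just constructed is not a cone even as a set. Suppose that it is, with
vertex $c$. Then $F-c$ is tangent at every immersed point, since otherwise
dilation would sweep out a $5$-dimensional subset of $M$. On the nonempty
open set where $d\phi\ne0$ and $s-c\notin L$, the derivatives of $s$, $e$
and $\phi e$ therefore lie in $\Pi=L+\C(s-c)$. Then $\phi_xe\in\Pi$, so
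$\Pi=W$. As $\phi_x$ and $\phi_y$ preserve $W$, the derivatives of
$\phi(s-c)$ lie in $W$ too. Hence $W$ is locally constant on this set, and
so is $\{v\in V:vW\subset W\}=\operatorname{span}(\phi,t_1,t_2)$. By
analyticity, $\phi(\Sigma)$ is a great $2$-sphere.
\end{rem}

\begin{rem}
For a great $2$-sphere $W$ is a constant $4$-plane, and every Cayley
$4$-fold $s+L$ lies in a translate of it, so only the ruling can be
non-conical. Indeed, by \eqref{eq:cayley} the tangent planes along a ruling
contain $Ds$, and over an unbranched point they tend to $W$ at infinity in
a generic direction. The component $s'$ of $s$ in $W^\perp=\ker(1-\tau)$
thus satisfies $Ds'=0$. Applying $\partial_x-\phi\,\partial_y$ gives
$s'_{xx}+s'_{yy}=-\lambda t_1(1-\tau)s'_y=0$, so $s'$ is constant.
\end{rem}

\appendix
\section{$\Spin(7)$ conventions}\label{app:conv}
For the spin representation and the Cayley form see \cite{hl,lm}. The
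space $V$ of Clifford multiplications is the orthogonal complement of
$\mathfrak{spin}(7)$ in $\mathfrak{so}(8)$. The group $\Spin(7)$ is
transitive on orthonormal pairs, and all the objects of
Section~\ref{sec:setup} are equivariant. It is therefore enough to compare
them with those of \cite{fox} at $E=e_1\wedge e_2$, where $e_1,\dots,e_8$
is the standard basis used there.

One of the equations defining $\mathfrak{spin}(7)$ in
\cite[Appendix A]{fox} is
$\omega_{21}+\omega_{43}-\omega_{76}-\omega_{85}=0$. It says that $V$
contains the complex structure
\[
P:\quad e_1\mapsto e_2,\quad e_3\mapsto e_4,\quad
e_6\mapsto-e_7,\quad e_5\mapsto-e_8 .
\]
So $\mcj(E)=P$. The stabilizer of $P$ is the copy of $\SU(4)$ containing
the stabilizer of $E$, which is how Fox defines the fibration. His Cayley
form has $\Phi(e_1,e_2,\cdot,\cdot)=dx^{34}-dx^{67}-dx^{58}$, and this is
$\ip{P\,\cdot}{\cdot}$ on $E^\perp$. His six $(1,0)$-forms $\zeta_j$ are the
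$P$-linear functions $x^3+ix^4$, $x^6-ix^7$, $x^5-ix^8$ applied to $de_1$
and $de_2$, so they define our $J$. Finally, he takes $e_1-ie_2$ to be of
type $(1,0)$ in the tautological bundle, so the degrees agree.

\section{Holomorphic bundles over Riemann surfaces}\label{app:bundles}
The proofs of the two theorems use the following standard facts.
\begin{itemize}
\item On a smooth complex vector bundle over a Riemann surface, a linear
operator $\db$ from sections to $(0,1)$-forms with
$\db(hX)=h\,\db X+X\,\db h$ defines a holomorphic structure, whose local
holomorphic sections are its kernel \cite{km}. A smooth complex subbundle
is holomorphic exactly when $\db$ preserves it.
\item Over a compact surface the cokernel of $\db$, which is the first
cohomology of the bundle, is finite dimensional \cite[\S29]{forster}.
\item Over a compact surface, a nonzero holomorphic map of line bundles
$L\to L'$ has $\deg L'-\deg L$ zeros, counted with multiplicity. In genus
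$g$ one has $\dim_\C H^0(L)\ge\deg L+1-g$; this is needed only in
Section~\ref{sec:nonconical}.
\end{itemize}

The first fact also gives the usual description of branch points. If
$\phi$ is harmonic, then $\phi_z$ is a local holomorphic section of
$\phi^*T\s{6}\otimes\C$ for the $\db$-operator of the Levi-Civita
connection. For nonconstant $\phi$ it follows that $\phi_z=z^kv$ near any
point, with $v$ smooth and nowhere zero; $k$ is the branching order. If
$\phi$ is also weakly conformal, then $\Re v$ and $-\Im v$ are orthogonal
and of equal length. They span the oriented tangent plane for $z\ne0$, and
so extend it smoothly to $z=0$.

\end{document}
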